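\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ua}{\underline{a}}
\newcommand{\tphi}{\widetilde{\varphi}^N_t}
\newcommand{\tpsi}{\widetilde{\psi}^N_t}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}{\mathbin{\lrcorner}}

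\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{$G_2$-instantons from Fueter sections\\ on resolutions of non-flat $G_2$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Platt constructed $G_2$-instantons on resolutions of $G_2$-orbifolds from an instanton on the orbifold and a Fueter section over its singular set. He assumed that the Fueter section is pointwise rigid, or else that the orbifold is $T^7/\Gamma$. We remove this restriction: every infinitesimally rigid pair can be glued, on every Joyce--Karigiannis manifold. For pairs that are not rigid we give a finite-dimensional reduction. It produces instantons from compact Morse--Bott families with non-zero Euler characteristic, and we show by an example that this condition cannot be dropped. The proof rests on improving the estimate for the torsion-free $G_2$-structure from $t^{1/18}$ to $t^{14/9-\epsilon}$. We also find rigid Fueter sections that are not pointwise rigid, and use them to construct instantons on a manifold with holonomy $G_2$.
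\end{abstract}

\tableofcontents

\section{Introduction}

The first compact manifolds with holonomy $G_2$ were obtained by Joyce, who resolved flat orbifolds $T^7/\Gamma$, see \cite{Joy}. Joyce and Karigiannis \cite{JK} extended this to orbifolds $Y$ that need not be flat. They glue a bundle $P$ of Eguchi--Hanson spaces of size $t$ along the three-dimensional singular set $L$. The bundle depends on a nowhere vanishing harmonic $1$-form $\lambda$ on $L$. The result is a manifold $N_t$ with an explicit closed $G_2$-structure $\varphi^N_t$ and a nearby torsion-free one $\tphi$.

Donaldson and Thomas \cite{DT} proposed to study $G_2$-manifolds by counting $G_2$-instantons, which makes it desirable to construct these on the known compact examples. Walpuski \cite{Wal1} did so on resolutions of $T^7/\Gamma$, using rigid instantons on the glued-in ALE spaces. Gutwein \cite{Gut} later treated flat orbifolds with singularities of codimension six, using symmetry to overcome obstructions. The Joyce--Karigiannis manifolds were considered by Platt \cite{Pla}. He starts from a $G_2$-instanton $\theta$ on $Y$ and a family $s$ of anti-self-dual (ASD) instantons on the fibres of $P$ that solves the Fueter equation, and glues them to a connection $A_t$ on a bundle $E_t\to N_t$. For infinitesimally rigid $\theta$, he perturbs $A_t$ to a $G_2$-instanton in two cases \cite[Section 4.5]{Pla}. Either $s$ is \emph{pointwise rigid}, which means that each ASD instanton $s(x)$ is rigid and makes the Fueter equation vacuous. Or $s$ is an infinitesimally rigid Fueter section and $Y=T^7/\Gamma$.

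Our main result needs neither restriction (cf.\ Theorem \ref{thm:main}). Here $w$ is a function comparable to $t$ plus the distance from the exceptional set.

\begin{theorem*}
Let $N_t$ be any Joyce--Karigiannis resolution. Let $\theta$ be an infinitesimally rigid $G_2$-instanton, and let $s$ be a Fueter section that is infinitesimally rigid up to automorphisms of $\theta$. Then for $\epsilon>0$ and small $t$ there is a smooth $G_2$-instanton $A_t+a_t$ on $(N_t,\tphi)$ with $|a_t|\le c\,t^{5/9-\epsilon}w^{-1}$. If $\theta$ is irreducible, then $A_t+a_t$ is irreducible and infinitesimally rigid.
\end{theorem*}

For pointwise rigid $s$ our exponent is $14/9-\epsilon$, where \cite{Pla} has $1/18$ in a H\"older norm with nearly the same weight. The Fueter equation of \cite{Pla} is written with the Levi-Civita connection, which preserves the structure of $P$ when $\lambda$ is parallel. In that case our equation is the same. For general $\lambda$ we use the limit of the instanton equation on $P$, which we show to exist.

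One may ask whether rigidity is needed at all. It can be replaced by a topological condition (cf.\ Corollary \ref{cor:euler}, which also allows $\theta$ to vary), but it cannot simply be omitted (cf.\ Theorem \ref{thm:counter}).

\begin{theorem*}
Let $\theta$ be infinitesimally rigid, and let $Z$ be a closed manifold of Fueter sections whose infinitesimal deformations are all tangent to $Z$. If $Z$ has non-zero Euler characteristic, then for each small $t$ some member of $Z$ can be glued to a $G_2$-instanton. There is an example with $\theta$ irreducible and $Z=T^2$ in which $E_t$ carries no $G_2$-instanton for any small $t$.
\end{theorem*}

That example has holonomy $\SU(2)$, and we do not know one with holonomy $G_2$. Platt points out that all known rigid Fueter sections were pointwise rigid. We obtain others from holomorphic line subbundles over curves, with the following consequence (cf.\ Corollary \ref{cor:example}).

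\begin{corollary*}
There is a resolution of an orbifold $(T^3\times \mathrm{K3})/\Z_2^2$ with holonomy $G_2$ that carries irreducible $G_2$-instantons on $256$ pairwise non-isomorphic $\SO(3)$-bundles. Of these, $255$ come from Fueter sections that are not pointwise rigid.
\end{corollary*}

The main obstacle is that the Fueter equation appears at relative order $t$, while \cite{JK} determines $\tphi$ only up to $O(t^{1/18})$. We show in Theorem \ref{thm:estimate} that the very same $G_2$-structure satisfies
\[
\nm{\tphi-\varphi^N_t}_{L^\infty}\le c\,t^{14/9-\epsilon}.
\]
The proof is a Campanato iteration, which shows that the $L^2$-mass of the correction is spread evenly along $L$. We do not claim that the exponent is optimal. Weighted estimates were obtained by other methods in \cite{Pla2} for $T^7/\Gamma$, and by Majewski \cite{Maj1,Maj2} for his own resolution construction.

The gluing argument follows the scheme of Walpuski \cite{Wal2} and Platt \cite{Pla}. The pregluing, the splitting of deformations into a Fueter part and a remainder, and the blow-up argument are theirs. We weight the two parts differently, so that an error $O(t^{3/2+\epsilon})$ suffices where they use $O(t^2)$. We also work in Sobolev spaces, so that an $L^\infty$-estimate for $\tphi$ is enough. Since $14/9>3/2$, the two improvements meet.

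Section \ref{sec:background} collects background material. Section \ref{sec:res} reviews the resolution and proves the improved estimate. Section \ref{sec:glue} contains the gluing theorems, and Section \ref{sec:ex} the examples and the counterexample.

\section{Background}\label{sec:background}

We write $f\lesssim f'$ or $f=O(f')$ if $|f|\le cf'$ with $c$ independent of $t$. The parameter $t$ is always small, and $G$ is a compact Lie group with an invariant inner product on its Lie algebra.

\subsection{$G_2$-structures}

A $G_2$-structure $\varphi$ determines a metric $g$ and a $4$-form $\psi=\Theta(\varphi)=*\varphi$. It is torsion-free if $\varphi$ and $\psi$ are closed, see \cite[Chapter 10]{Joy}. For vectors $v,v'$ one has
\begin{equation}\label{eq:linalg}
(v\ip\varphi)\wedge(v'\ip\varphi)\wedge\varphi=6g(v,v')\vol,
\qquad
v^\flat\wedge(v'\ip\varphi)-v'^\flat\wedge(v\ip\varphi)\in\Lambda^3_7,
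\end{equation}
where $\Lambda^3_7=\mathfrak{so}(7)\cdot\varphi$ consists of the contractions of $\psi$ with vectors. If $X$ is a hyperk\"ahler $4$-manifold with triple $\omega_1,\omega_2,\omega_3$, then $\R^3\times X$ has the product structure
\begin{equation}\label{eq:product}
\varphi=dx_{123}-\sum_i dx_i\wedge\omega_i,\qquad
\psi=\vol_X-\sum_{\text{cyclic}}dx_{jk}\wedge\omega_i .
\end{equation}
The complex structures of $X$ act on its $1$-forms. We fix their sign by $I_ia=*(dx_i\wedge a\wedge\psi)$.

\subsection{Instantons on Eguchi--Hanson Space}\label{sec:ale}

From now on $X$ is Eguchi--Hanson space, with radius function $r$. Let $A$ be an ASD instanton on $X$ that differs from a flat connection at infinity by $O(r^{-2})$, with the corresponding decay of derivatives. For four sections of the adjoint bundle put
\[
\delta_A^*(u_0,u_1,u_2,u_3)=d_Au_0-\sum_iI_id_Au_i .
\]
Its adjoint $\delta_A$ is the deformation operator $d_A^*\oplus d_A^+$, up to normalisation. As $A$ is ASD, $\delta_A\delta_A^*$ acts as $\nabla_A^*\nabla_A$ on each component. We use the following standard facts.
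\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} On weighted H\"older spaces, $\nabla_A^*\nabla_A\colon C^{k+2,\alpha}_\mu\to C^{k,\alpha}_{\mu-2}$ is invertible for $\mu\in(-2,0)$. This follows from the Fredholm theory of \cite{Bar} and the maximum principle.
\item\label{A2} Decaying solutions of $\delta_Aa=0$ satisfy $\nabla^ka=O(r^{-3-k})$, and decaying solutions of $\delta_A^*u=0$ vanish \cite[Proposition 5.10]{Wal1}. We write $\cH_A$ for the space of the former.
\item\label{A3} The moduli space $M$ of framed ASD instantons is a hyperk\"ahler manifold with tangent spaces $\cH_A$ and complex structures $I_i$ \cite{Nak}.
\item\label{A4} There is a line bundle $\cR\to X$ with an ASD connection, of degree $1$ on the exceptional sphere and with holonomy $-1$ at infinity \cite{GN}. As $\int c_1(\cR)^2=-\frac12$, the index formula \cite[Theorem 2.47]{Wal3} gives $\dim\cH_A=0$ for the $\SO(3)$-instanton $\R\oplus\cR$, and $\dim\cH_A=4$ for $\R\oplus\cR^2$.
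\end{enumerate}

\subsection{Gauge Theory in Dimension $7$}

A connection $A$ is a $G_2$-instanton if $F_A\wedge\psi=0$. On a compact manifold with $d\psi=0$ it is enough to solve
\begin{equation}\label{eq:monopole}
*(F_A\wedge\psi)+d_A\xi=0,
\end{equation}
where $*$ is the Hodge star of \emph{any} metric. Indeed, the Bianchi identity gives $d_A^*d_A\xi=0$, so $d_A\xi=0$. The gauge-fixed linearisation is the formally self-adjoint operator
\begin{equation}\label{eq:LA}
L_A(\xi,a)=\bigl(d_A^*a,\ d_A\xi+*(d_Aa\wedge\psi)\bigr).
\end{equation}
For an instanton on a compact $G_2$-orbifold, $\ker L_A=H^0_A\oplus H^1_A$ splits by degree. We call $A$ \emph{irreducible} if $H^0_A=0$ and \emph{infinitesimally rigid} if $H^1_A=0$.

The next lemma will be used both for $G_2$-structures and for instantons.

\begin{lemma}\label{lem:product}
Let $D$ be either $d+d^*$ on $\R^3\times X'$, with $X'$ any complete Riemannian $4$-manifold, or $L_A$ on $\R^3\times X$, with $A$ the pullback of an ASD instanton. If $Du=0$ on a ball $B_r$, then for $k\ge0$ and $\tau\le\frac14$
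\[
\nm{\partial^ku}_{L^2(B_{r/2})}\le c_kr^{-k}\nm{u}_{L^2(B_r)},\qquad
\nm{u}_{L^2(B_{\tau r})}\le c\,\tau^{3/2}\nm{u}_{L^2(B_r)} .
\]
Here $\partial$ denotes derivatives along $\R^3$, and the constants are universal.
\end{lemma}

\begin{proof}
In both cases $D^2$ is the sum of $-\sum\partial_i^2$ and a non-negative operator on the second factor, see \cite[Proposition 2.70]{Wal3} for $L_A$. So for a cut-off function $\chi$ we have $\nm{\partial(\chi u)}_{L^2}\le\nm{D(\chi u)}_{L^2}\le\nm{\,|d\chi|\,u}_{L^2}$. As $\partial u$ is again a solution, iterating gives the first inequality. Now view $u$ as a function on a ball of radius $r/4$ in $\R^3$, with values in the $L^2$-space of a ball of radius $r/4$ in the second factor. By the Sobolev embedding $W^{2,2}\subset L^\infty$ in dimension three, this function is bounded by $cr^{-3/2}\nm{u}_{L^2(B_r)}$. Integrating over a ball of radius $\tau r$ in $\R^3$ gives the second inequality.
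\end{proof}

This recovers Walpuski's Liouville theorem \cite[Proposition 2.74]{Wal3}.

\begin{corollary}\label{cor:liouville}
A solution of $L_A\ua=0$ on $\R^3\times X$ with $|\ua|\le c(1+r)^{-1}$ is the pullback of an element of $\cH_A$.
\end{corollary}

\begin{proof}
Taking $k=4$ and large balls in Lemma \ref{lem:product} shows that $\ua$ is polynomial along $\R^3$. Being bounded, it is constant along $\R^3$. For $\ua=(\xi,a_V+\sum a_idx_i)$ the equation then says $\delta_Aa_V=0$ and $\delta_A^*(\xi,a_1,a_2,a_3)=0$, and \ref{A2} applies.
\end{proof}

\section{Resolutions of $G_2$-orbifolds}\label{sec:res}

\subsection{The Joyce--Karigiannis Construction}

Let $Y$ be a compact connected orbifold with torsion-free $G_2$-structure $(\varphi,\psi,g)$. We assume that near its singular set $L$ it is the quotient of a manifold by a $G_2$-involution, cf.\ \cite[Theorem 1.1 and Section 6.5]{JK}. Let $\nu$ be the normal bundle of $L$, and let $\lambda$ be a closed, coclosed, nowhere vanishing $1$-form on $L$.

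These data define a fibrewise resolution $P\to L$ of $\nu/\{\pm1\}$ by Eguchi--Hanson spaces. A local oriented orthonormal frame $e_1,e_2,e_3$ of $L$, which we identify with its dual, determines a hyperk\"ahler triple $\omega_i$ on the fibres. Its periods on the exceptional sphere are given by $\sum e_i\int_{S^2}\omega_i=\pi\lambda$. Let $\check r$ be the radius function of $\nu$, pulled back to $P$, and fix a small $R>0$. The manifold $N_t$ is obtained by gluing $P_t=\{t\check r<R\}$ to $Y\setminus L$. The gluing map $\Upsilon_t$ is dilation by $t$ followed by a tubular neighbourhood map $\Upsilon$, which agrees with $\exp$ to first order along $L$. We put
\[
\varrho=1+\check r,\qquad w=t\varrho,
\]
and extend $\check r$, $\varrho$ and $w$ from $P_t$ to $N_t$ by constants.

A local unitary frame of $\nu$, combined with dilation by $|\lambda|^{1/2}$, gives a \emph{standard trivialisation} $P|_U\cong U\times X$. In it the fibre metrics are constant multiples of the metric of $X$. A $t$-independent tensor on $P$ is called $\cO(\varrho^\mu)$ if in such trivialisations its derivatives $\partial_U^l\nabla_X^k$ are $O(\varrho^{\mu-k})$ for all $k,l$.

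The bundle $P$ has a connection that is asymptotic to a linear connection on $\nu$. It differs from the product connection of a standard trivialisation by vertical vector fields that are $\cO(\varrho)$. A form has \emph{type} $(i,j)$ if it has vertical degree $i$ and horizontal degree $j$. We say that it has \emph{order} $\mu$ if its $(i,j)$-components are $\cO(\varrho^{\mu+j})$. This notion is the same for all connections of the kind just described, and $d$ lowers the order by one.

Replacing $dx_i$ and $\omega_i$ in \eqref{eq:product} by $e_i$ and $t^2\omega_i$ defines $\varphi^P_t$, $\psi^P_t$ and a metric $g^P_t$. Using the product connection instead changes them by $O(w)$. For a $k$-form $\eta$ of order $\mu$ we have
\begin{equation}\label{eq:order}
|\eta_{i,j}|_{g^P_t}\lesssim t^{-k}w^j\varrho^\mu .
\end{equation}
The following theorem collects what we need from \cite{JK}.

\begin{theorem}[{\cite[Sections 3--6]{JK}}]\label{thm:JK}
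There are a closed $G_2$-structure $\varphi^N_t$ and a closed $4$-form $\psi^N_t$ on $N_t$ with the following properties. Norms and Hodge stars refer to the metric $g^N_t$ of $\varphi^N_t$.
\begin{enumerate}[label=(\roman*)]
\item There are closed forms $\Phi,\Phi',\Psi,\Psi'$ on $P$, independent of $t$, such that on $P_t$
\[
\varphi^N_t=e_{123}+t^2\Phi+t^4\Phi'+O(w^2),\qquad \psi^N_t=t^2\Psi+t^4\Psi'+O(w^2).
\]
The error terms vanish where $\check r\le t^{-1/9}$. The form $\Phi'$ is exact, $\Psi'_{4,0}$ is the fibre volume form, and
\[
\Phi=-\sum_ie_i\wedge\omega_i+\Phi_{1,2}+\Phi_{0,3},\qquad
\Psi=-\sum_{\text{cyclic}}e_{jk}\wedge\omega_i+\Psi_{1,3}.
\]
The forms $\Psi$ and $\Psi'$ have orders $-2$ and $0$. Where $\check r>1$, the difference between $\Psi$ and $\lim_{t\to0}t^{-2}\Upsilon_t^*\psi$ has order $-5$.
\item On $P_t$, the forms $\varphi^N_t-\varphi^P_t$ and $\psi^N_t-\psi^P_t$ are $O(w)$. Where $\check r\ge1$, the forms $\varphi^N_t-\varphi$ and $\psi^N_t-\psi$ are $O(\varrho^{-2})$, and they vanish where $\check r\ge2t^{-4/5}$. Each derivative costs a factor $w^{-1}$.
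\item The form $\vartheta=\varphi^N_t-*\psi^N_t$ is supported in $P_t$ and is $O(t^2)$ on compact subsets of $P$. Moreover
\[
\nm{\vartheta}_{L^\infty}\lesssim t^{16/9},\qquad \nm{d^*\vartheta}_{L^{14}}\lesssim t^{8/7},\qquad \sup_{x\in L}\nm{\vartheta}_{L^2(P_x)}\lesssim t^{32/9}.
\]
\item There is a torsion-free $G_2$-structure $\tphi=\varphi^N_t+u$, where $u$ is exact, $\nm{u}_{L^\infty}\lesssim t^{1/18}$, and
\[
d^*u=d^*h,\qquad h=\bigl(1+\tfrac13\langle u,\varphi^N_t\rangle\bigr)\vartheta+F(u).
\]
Here $|F(u)|\lesssim|u|^2$ and $|\nabla F(u)|\lesssim|u|^2|\nabla\varphi^N_t|+|u||\nabla u|$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are read off from the formulae and estimates reproduced in \cite[Section 3.2]{Pla}. In the notation used there,
\begin{align*}
\Phi&=\check\varphi_{2,1}+\xi_{1,2}+\xi_{0,3}+d\alpha_{0,2}, & \Phi'&=d\alpha_{2,0},\\
\Psi&=\check\psi_{2,2}+\chi_{1,3}+d\beta_{0,3}, & \Psi'&=\check\psi_{4,0}+\theta_{3,1}+\theta_{2,2}+d\beta_{2,1}.
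\end{align*}
The $L^2$-bound in (iii) holds on each fibre because \cite[Section 6]{JK} obtains it from pointwise bounds that depend only on $t$ and $\check r$. These are $O(t^2\varrho^2)$ for $\check r\le2t^{-1/9}$, then $O(t^2\varrho^{-2+\epsilon})$ up to $\check r=t^{-4/5}$, then $O(t^{16/5})$ up to $\check r=2t^{-4/5}$, and zero beyond. The equation in (iv) is the one solved in the proof of Joyce's existence theorem \cite[Theorems 10.3.7 and 11.6.1]{Joy}, by which $\tphi$ is defined.

By (ii), there is $\epsilon_0>0$ such that the balls $B_x=B(x,\epsilon_0w(x))$ have uniformly bounded geometry after rescaling by $w(x)^{-1}$. By (i) and \eqref{eq:order}, the $(i,j)$-component of $\psi^N_t-t^2\Psi$ is $O(w^{\min(j,2)})$. A $6$-form has horizontal degree at least $2$. So for a $2$-form $\eta$ of order $\mu$ we get
\begin{equation}\label{eq:wedge}
|\eta\wedge(\psi^N_t-t^2\Psi)|\lesssim\varrho^{\mu+2}\quad\text{on }P_t .
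\end{equation}
Let $*_1$ be the Hodge star of $g^P_1$. For a form $f$ of type $(3,3)$, part (ii) gives
\begin{equation}\label{eq:star}
*(t^2f)=*_1f+O(w\,|{*_1f}|).
\end{equation}

\subsection{An Improved Estimate for the Torsion-Free $G_2$-structure}

Write $\tpsi=\Theta(\tphi)$.

\begin{theorem}\label{thm:estimate}
For every $\epsilon>0$ we have $\nm{\tphi-\varphi^N_t}_{L^\infty}+\nm{\tpsi-\psi^N_t}_{L^\infty}\lesssim t^{14/9-\epsilon}$.
\end{theorem}

\begin{proof}
Since $\nm{\vartheta}_{L^\infty}\lesssim t^{16/9}$, it suffices to estimate $u$.

\textbf{The $L^2$-norm.} We have $|h|\lesssim|\vartheta|+t^{1/18}|u|$. As $u$ is exact and $u-h$ is coclosed, $\nm{u}_{L^2}\le\nm{h}_{L^2}$. Together with Theorem \ref{thm:JK}(iii), this gives for all $x\in N_t$ and all small $r$
\begin{equation}\label{eq:L2}
\nm{u}_{L^2}\lesssim t^{32/9},\qquad \nm{\vartheta}_{L^2(B(x,r))}\lesssim t^{32/9}r^{3/2}.
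\end{equation}

\textbf{Comparison with a product.} Let $\epsilon_1>0$ be small. There is $r_1>0$, independent of $t$, with the following property. Each $x\in N_t$ has a neighbourhood which is identified with the ball $B_{r_1}$ around $x$ in a complete Riemannian product $(\R^3\times X',g_0)$, and on which $|g^N_t-g_0|\le\epsilon_1$. If $w(x)$ is below a small constant, use a standard trivialisation, freeze the coefficients in the $L$-direction, and apply Theorem \ref{thm:JK}(ii). Then $X'$ is a rescaled Eguchi--Hanson space. Otherwise $g^N_t=g$ near $x$, and we use normal coordinates with $X'=\R^4$.

Let $*_0$ be the Hodge star of $g_0$, and put $h'=u-*_0{*}(u-h)$. Then $u-h'$ is coclosed for $g_0$, and $|h'|\lesssim|\vartheta|+(\epsilon_1+t^{1/18})|u|$. For $r\le r_1$, let $u'$ be the projection of $h'$ in $L^2(B_r,g_0)$ onto the closure of $d\Omega^2_c(B_r)$. Then $\nm{u'}_{L^2(B_r)}\le\nm{h'}_{L^2(B_r)}$, and $u-u'$ is closed and $g_0$-coclosed on $B_r$. Apply Lemma \ref{lem:product} to $u-u'$. For $E(r)=\nm{u}_{L^2(B_r)}$ we obtain
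\[
E(\tau r)\le c_0\bigl(\tau^{3/2}+\epsilon_1+t^{1/18}\bigr)E(r)+c_0t^{32/9}r^{3/2},
\]
with $c_0$ independent of $\tau$, $\epsilon_1$, $r$, $x$ and $t$.

\textbf{Iteration.} Choose $\tau\le\frac14$ with $2c_0\tau^{\epsilon}\le1$. Then take $\epsilon_1$ and $t$ so small that $\epsilon_1+t^{1/18}\le\tau^{3/2}$. The numbers $E_k=\tau^{-k(3/2-\epsilon)}E(\tau^kr_1)$ satisfy $E_{k+1}\le E_k+ct^{32/9}\tau^{k\epsilon}$, and $E_0\lesssim t^{32/9}$ by \eqref{eq:L2}. Hence
\begin{equation}\label{eq:morrey}
E(r)\lesssim t^{32/9}r^{3/2-\epsilon}\qquad\text{for all }r\le r_1 .
\end{equation}

\textbf{The $L^\infty$-norm.} Let $m=\nm{u}_{L^\infty}+t^{1/2}\sup_x\nm{\nabla u}_{L^{14}(B(x,\epsilon_0t))}$. The interior estimate for $d+d^*$ and the Sobolev embedding at scale $t$ give
\[
m\lesssim\sup_x\Bigl(t^{1/2}\nm{d^*u}_{L^{14}(B(x,\epsilon_0t))}+t^{-7/2}\nm{u}_{L^2(B(x,\epsilon_0t))}\Bigr).
\]
As $\varphi^N_t$ is closed, $|\nabla\varphi^N_t|\lesssim|d^*\varphi^N_t|=|d^*\vartheta|$. So $|d^*u|\lesssim|d^*\vartheta|+t^{1/18}|\nabla u|$ by Theorem \ref{thm:JK}(iv). With \eqref{eq:morrey} we find
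\[
m\lesssim t^{1/2+8/7}+t^{1/18}m+t^{-7/2+32/9+3/2-\epsilon}.
\]
The middle term is absorbed. The last exponent is $14/9-\epsilon$, and $1/2+8/7>14/9$.
\end{proof}

\subsection{The Limit of the $4$-form on $P$}

A $4$-form on $P$ has vertical degree at least one, so its $g^P_1$-norm is at most $t$ times its $g^P_t$-norm. Because $14/9>1$, Theorems \ref{thm:JK}(i) and \ref{thm:estimate} give
\begin{equation}\label{eq:limit}
t^{-2}\tpsi\longrightarrow\Psi\quad\text{locally uniformly on }P .
\end{equation}
Thus any $C^1_{\mathrm{loc}}$-limit on $P$ of $G_2$-instantons on $N_t$ satisfies $F\wedge\Psi=0$. This will be our Fueter equation. In the examples, $\Psi$ is given by the following proposition.

\begin{proposition}\label{prop:parallel}
If $\lambda$ is parallel, then $\Psi$ has type $(2,2)$ for the connection on $P$ induced by the Levi-Civita connection.
\end{proposition}

\begin{proof}
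Take types with respect to this connection, and write
\[
\Psi_{1,3}=\eta\wedge e_{123},\qquad \Phi_{1,2}=\sum_{\text{cyclic}}\eta_i\wedge e_{jk},\qquad \Phi'_{3,0}=*_X\eta_0,
\]
with vertical $1$-forms $\eta,\eta_0,\dots,\eta_3$. On each fibre $\eta$ is closed and $\eta_0$ is coclosed, because $\Psi$ and $\Phi'$ are closed. The tensor $\sum e_i\otimes\omega_i$ is parallel, so the $(2,2)$-part of $d\Phi=0$ says that $\eta_1,\eta_2,\eta_3$ are closed on each fibre. Hence the $I_i\eta_i$ are coclosed.

Since $\vartheta=O(t^2)$ on compact sets, comparing the terms of size $t$ in Theorem \ref{thm:JK}(i) gives $\Psi_{1,3}+\Psi'_{3,1}=D\Theta(\Phi_{1,2}+\Phi'_{3,0})$. The map $D\Theta$ is equivariant under the group $\SO(4)\subset G_2$ that preserves the splitting. By Schur's lemma, $\eta=c_1\eta_0+c_2\sum I_i\eta_i$ with universal constants. So $\eta$ is closed and coclosed on each fibre.

The set $L$ is totally geodesic and $\psi$ is parallel. So the Jacobi equation shows that $\exp^*\psi$ agrees with the standard $4$-form of the Levi-Civita splitting of $T\nu$, up to terms quadratic in the distance from $L$. Therefore $\lim t^{-2}\Upsilon_t^*\psi$, which does not change if $\Upsilon$ is replaced by $\exp$, has type $(2,2)$. By Theorem \ref{thm:JK}(i), $\eta$ decays at infinity. The fibres are Ricci-flat, so $|\eta|^2$ is subharmonic, and $\eta=0$.
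\end{proof}

\section{The Gluing Construction}\label{sec:glue}

We construct an approximate solution, estimate the linearised operator, and then solve the equation up to a finite-dimensional obstruction. Throughout we fix
\[
p=8,\qquad 0<\delta<\tfrac1{36},\qquad \gamma=\delta/2 .
\]

\subsection{The Pregluing Construction}

\subsubsection{Fueter Sections}

Let $\theta$ be a connection on an orbifold $G$-bundle $E_0\to Y$. Pulling back its restriction to $L$ gives a bundle $E_\infty$ over $\{\check r>0\}\subset P$, with a connection $A_\infty$ that is flat on the fibres. Radial parallel transport identifies $E_0$ with $E_\infty$ near $L$. There
\[
\theta=A_\infty+b,\qquad |b|_g\lesssim w,\qquad |\nabla b|_g\lesssim1 .
\]
We describe sections of the bundle of framed moduli spaces from \cite[Section 4.1]{Pla} by their representatives.

\begin{definition}
A \emph{section} $s$ consists of a $G$-bundle $E_s\to P$, identified with $E_\infty$ over $\{\check r\ge1\}$, and a smooth family of ASD instantons $s(x)$ on the fibres $P_x$. We require $s(x)-A_\infty|_{P_x}=\cO(\varrho^{-3+\epsilon})$ for all $\epsilon>0$.
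\end{definition}

The compatibility of $\theta$ and $s$ assumed in \cite{Pla} is part of this definition. Write $\delta_s$ for the family of operators $\delta_{s(x)}$. By \ref{A1}, the fibrewise $L^2$-projection $\Pi=1-\delta_s^*(\delta_s\delta_s^*)^{-1}\delta_s$ onto $\cH_{s(x)}$ is bounded on $C^{k,\alpha}_{-3+\gamma}$ and depends smoothly on $x$. So the spaces $\cH_{s(x)}$ form a vector bundle $\cH\to L$, whose smooth sections are $\cO(\varrho^{-3+\gamma})$. We view them as forms of type $(1,0)$ on $P$. The section $s$ is \emph{pointwise rigid} if $\cH=0$.

The next lemma adapts a construction of Donaldson--Segal \cite{DS} and Haydys \cite{Hay}.

\begin{lemma}\label{lem:As}
There is a unique connection $A_s$ on $E_s$ such that $A_s|_{P_x}=s(x)$, the form $\sigma=A_s-A_\infty$ has order $-3+\gamma$, and
\[
\fF(s):=*_1(F_{A_s}\wedge\Psi)
\]
is a section of $\cH$.
\end{lemma}

\begin{proof}
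Take any connection $A$ with the first two properties. As $A$ is fibrewise ASD, $F_A\wedge\Psi$ has type $(3,3)$. So $f=*_1(F_A\wedge\Psi)$ is a vertical $1$-form, and it is $\cO(\varrho^{-3+\gamma})$. The Bianchi identity and $d\Psi=0$ show that $f$ is fibrewise coclosed. In other words, the first component of $\delta_sf$ vanishes. Adding $\sum u_ie_i$ to $A$ changes $f$ by $\delta_s^*(0,u_1,u_2,u_3)$. By \ref{A1}, exactly one choice of $u_i=\cO(\varrho^{-2+\gamma})$ achieves $\delta_sf=0$.
\end{proof}

\begin{definition}
We call $s$ a \emph{Fueter section} if $\fF(s)=0$. For any $s$ and $v\in\Gamma(\cH)$, put
\[
\cD v=\Pi\,{*_1}(d_{A_s}v\wedge\Psi).
\]
\end{definition}

For a function $f$ on $L$ we have $\cD(fv)=f\cD v+\sum e_i(f)I_iv$, so $\cD$ is an elliptic first-order operator on $L$. It is self-adjoint by Stokes' theorem, since $d\Psi=0$ and the boundary term is $O(\varrho^{-2+2\gamma})$. At a Fueter section it is the linearisation of $\fF$, because $\Pi$ kills the contribution $\delta_s^*(0,u_1,u_2,u_3)$ of a horizontal variation of $A_s$. If $\lambda$ is parallel, then Proposition \ref{prop:parallel} gives
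\begin{equation}\label{eq:fueter}
\fF(s)=\sum_iI_i\,\Pi(e_i\ip F_{A_s})=\sum_iI_i\nabla_{e_i}s,
\end{equation}
where $\nabla$ is induced by the Levi-Civita connection and $\theta|_L$. This is the Fueter operator of \cite{Pla}.

\subsubsection{Gluing Data}

We treat rigid and non-rigid data together.

\begin{definition}\label{def:data}
\emph{Gluing data} consist of a compact manifold $Z$, possibly with boundary, a smooth family of pairs $(\theta_z,s_z)$ for $z\in Z$, and smooth families of finite-dimensional subspaces
\[
W^0_z\subset\Omega^0(Y,\Ad E_0),\qquad W'_z\subset\Omega^1(Y,\Ad E_0),\qquad W''_z\subset\Gamma(\cH_z).
\]
Let $K'_z$ and $K''_z$ be the $L^2$-projections onto $W^0_z\oplus W'_z$ and $W''_z$. We require:
\begin{enumerate}[label=(\roman*)]
\item $\fo'(z):=*_g(F_{\theta_z}\wedge\psi)$ lies in $W'_z$, and $\fo''(z):=\fF(s_z)$ lies in $W''_z$;
\item $L_{\theta_z}+K'_z$ and $\cD_z+K''_z$ are invertible.
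\end{enumerate}
Thus $\fo=(\fo',\fo'')$ is a section of the vector bundle $W=W'\oplus W''$ over $Z$.
\end{definition}

\begin{example}\label{ex:data}
(a) Suppose that all $\theta_z$ are $G_2$-instantons, all $s_z$ are Fueter sections, and $H^0_{\theta_z}$, $H^1_{\theta_z}$ and $\ker\cD_z$ have constant dimensions. Taking these spaces as $W^0_z$, $W'_z$ and $W''_z$ gives gluing data with $\fo=0$.

(b) Let $\theta$ be an infinitesimally rigid $G_2$-instanton and $s$ any Fueter section. Extend $\ker\cD$ to spaces $W''$ at nearby sections by parallel transport in the moduli spaces. The implicit function theorem gives the Kuranishi family $s_z$, for $z$ in a small ball $Z\subset\ker\cD$, with $\fF(s_z)\in W''_z$. With $W^0=H^0_\theta$ and $W'=0$ these are gluing data, and $\fo$ is the Kuranishi map. If $s$ is isolated, the degree of $\fo$ at $0$ is the \emph{local degree} of $s$.
\end{example}

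We now fix gluing data and drop $z$ from the notation. All constants are uniform in $z$. Let $\chi^-$ be a fixed cut-off function of $\check r$, equal to $0$ for $\check r\le1$ and to $1$ for $\check r\ge2$. Let $\chi^+$ be a fixed cut-off function of $t\check r$, equal to $1$ for $t\check r\le R/2$ and supported in $P_t$. The bundles $E_s$ and $E_0$ glue to a bundle $E_t\to N_t$. Define
\[
A_t=A_\infty+\chi^+\sigma+\chi^-b\quad\text{where }1\le\check r<R/t,
\]
and extend it by $A_s$ on the inside and by $\theta$ on the outside. By \eqref{eq:order},
\begin{equation}\label{eq:At}
|F_{A_t}|\lesssim t^{-2}\varrho^{-4+\gamma}+1,\qquad\text{and}\qquad |A_t-A_s|+|d\chi^+|\lesssim w\ \text{ on }P_t.
\end{equation}

For $l\in\{1,2\}$ we use the norms
\[
\nm{f}_{L^\infty_{-l}}=\sup w^l\varrho^\delta|f|,\qquad
\nm{f}_{L^p_{-l}}=\sup_xw(x)^{l-7/p}\varrho(x)^\delta\nm{f}_{L^p(B_x)},
\]
and $\nm{f}_{W^{1,p}_{-1}}=\nm{f}_{L^p_{-1}}+\nm{\nabla_{A_t}f}_{L^p_{-2}}$. Since $p>7$ and $t\le w\lesssim1$,
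\begin{equation}\label{eq:embed}
\nm{f}_{L^\infty_{-1}}\lesssim\nm{f}_{W^{1,p}_{-1}},\qquad
\nm{f}_{L^p_{-2}}\lesssim\nm{f}_{L^p_{-1}}\le t^{-1}\nm{f}_{L^p_{-2}} .
\end{equation}

\subsection{Pregluing Estimate}

\begin{proposition}\label{prop:error}
The error $e_t=*(F_{A_t}\wedge\tpsi)-\chi^-\fo'-\chi^+\fo''$ satisfies $\nm{e_t}_{L^p_{-2}}\lesssim t^{14/9-2\delta}$.
\end{proposition}

\begin{proof}
By \eqref{eq:At}, $\nm{F_{A_t}}_{L^\infty_{-2}}\lesssim t^{-\delta}$. So by Theorem \ref{thm:estimate} with $\epsilon=\delta$, we may replace $\tpsi$ by $\psi^N_t$. The resulting error vanishes outside $P_t$. We claim that it is $O(\varrho^{-2+\gamma})$ on $P_t$, so that its norm is $O(t^{2-\gamma-\delta})$.

Where $\check r\le2$ we have $F_{A_t}=F_{A_s}+O(1)$, and the claim follows from \eqref{eq:wedge} and \eqref{eq:star}. Where $\check r\ge2$,
\[
F_{A_t}=F_\theta+\chi^+(F_{A_s}-F_{A_\infty})+\chi^+[\sigma\wedge b]+d\chi^+\wedge\sigma+\tfrac12\chi^+(\chi^+-1)[\sigma\wedge\sigma].
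\]
The last three terms are $O(\varrho^{-2+\gamma})$, because $|\sigma|\lesssim t^{-1}\varrho^{-3+\gamma}$. By Theorem \ref{thm:JK}(ii), $*(F_\theta\wedge\psi^N_t)=\fo'+O(\varrho^{-2})$. Finally, $F_{A_s}-F_{A_\infty}$ has order $-4+\gamma$, and $F_{A_\infty}\wedge\Psi=0$ for reasons of type. So \eqref{eq:wedge} and \eqref{eq:star} give $*((F_{A_s}-F_{A_\infty})\wedge\psi^N_t)=\fo''+O(\varrho^{-2+\gamma})$.
\end{proof}

\subsection{Linear Estimates}

\subsubsection{Stating the Estimate}

Let $L_t$ be the operator \eqref{eq:LA} formed with $A_t$, $\psi^N_t$ and $g^N_t$. It is elliptic and formally self-adjoint. For $v\in\Gamma(\cH)$ and $\ua=(\xi,a)$ put
\[
\iota_tv=(0,\chi^+v),\qquad (\pi_t\ua)(x)=\Pi\bigl(\chi^+a|_{P_x}\bigr),\qquad \eta_t=1-\iota_t\pi_t .
\]
We add two operators of finite rank to $L_t$:
\[
L'_t=L_t+\chi^-K'\chi^-,\qquad L''_t=L'_t+\iota_tK''\pi_t .
\]
Define
\[
\nm{\ua}_\fX=\nm{\pi_t\ua}_{W^{1,p}(L)}+t^{-1/2}\nm{\eta_t\ua}_{W^{1,p}_{-1}},\qquad
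\nm{f}_\fY=\nm{\pi_tf}_{L^p(L)}+t^{-1/2}\nm{f}_{L^p_{-2}} .
\]
The corresponding norms in \cite{Wal2,Pla} have a relative weight of about $t^{-1}$ in place of $t^{-1/2}$.

\begin{proposition}\label{prop:linear}
The operator $L''_t\colon W^{1,p}\to L^p$ is invertible, and $\nm{\ua}_\fX\lesssim\nm{L''_t\ua}_\fY$.
\end{proposition}

The proof occupies the rest of this subsection. We abbreviate $\nm{v}=\nm{v}_{W^{1,p}(L)}$, and regard $|v|$ and $|\nabla v|$ as functions on $L$. For a tensor $f$ on $N_t$ define a function on $L$ by
\[
(\cJ f)(x)=t\int_{P_x\cap P_t}|f|_{g^N_t}\,\varrho^{-3+\gamma}\vol_{g^P_1}.
\]
Then $|\pi_tf|\lesssim\cJ f$.

\begin{lemma}\label{lem:iotapi}
We have $\nm{\cJ f}_{L^p(L)}\lesssim\nm{f}_{L^p_{-1}}$, $\nm{\iota_tv}_{W^{1,p}_{-1}}\lesssim\nm{v}$ and $\nm{\pi_t\iota_tv-v}\lesssim t\nm{v}$. Consequently,
\begin{equation}\label{eq:XY}
\nm{\ua}_{W^{1,p}_{-1}}\lesssim\nm{\ua}_\fX,\qquad
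\nm{f}_\fY\lesssim t^{-1}\nm{f}_{L^p_{-2}},\qquad
\nm{f}_\fY\lesssim t^{-1/2}\nm{f}_{L^p_{-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Cover the shell $\{2^k\le\varrho<2^{k+1}\}\cap P_t$ by balls $B_x$ with bounded overlap. This bounds the $g^P_1$-integral of $|f|^p$ over the shell by a multiple of $2^{4k}(t^{-1}2^{-k(1+\delta)}\nm{f}_{L^p_{-1}})^p$. The fibres of the shell have volume $O(2^{4k})$. By H\"older's inequality, the shell contributes $O(2^{k(\gamma-\delta)})\nm{f}_{L^p_{-1}}$ to $\nm{\cJ f}_{L^p}$. This is summable, as $\gamma<\delta$.

Next,
\begin{equation}\label{eq:iota}
|\iota_tv|+w|\nabla\iota_tv|\lesssim t^{-1}\varrho^{-3+\gamma}(|v|+w|\nabla v|).
\end{equation}
We have $\sup|v|\lesssim\nm{v}$, and the $L^p$-mean of $|\nabla v|$ over $B_x$ is $O(w^{-3/p})\nm{v}$. This gives the second bound. Finally, $\pi_t\iota_t-1=\Pi((\chi^+)^2-1)$ is an endomorphism of $\cH$ whose $C^1$-norm is $O(t^{2-2\gamma})$. The consequences follow with \eqref{eq:embed}.
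\end{proof}

\subsubsection{Comparison with the Fueter Operator}

\begin{proposition}\label{prop:compare}
We have
\begin{align}
\nm{L'_t\iota_tv}_{L^p_{-2}}&\lesssim t^{5/8}\nm{v},\label{eq:c1}\\
\nm{\pi_tL'_t\iota_tv-\cD v}_{L^p(L)}&\lesssim t\nm{v},\label{eq:c2}\\
\nm{\pi_tL'_t\ua-\cD\pi_t\ua}_{L^p(L)}&\lesssim\nm{\ua}_{W^{1,p}_{-1}}.\label{eq:c3}
\end{align}
\end{proposition}

\begin{proof}
First consider the term containing $K'$. We have
\begin{equation}\label{eq:K}
\nm{K'\chi^-\ua}_{L^\infty}\lesssim\nm{\ua}_{L^1}\lesssim t^\delta\nm{\ua}_{L^\infty_{-1}},
\qquad \nm{1}_{L^\infty_{-1}}\lesssim t^{-\delta},
\end{equation}
and $\nm{\iota_tv}_{L^1}\lesssim t^{2-\gamma}\nm{v}$. By Lemma \ref{lem:iotapi}, this term obeys all three bounds. So we may replace $L'_t$ by $L_t$.

Work in a standard trivialisation, and write $a=a_V+\sum a_ie_i$ in the product splitting. The structures $g^N_t$ and $\psi^N_t$ differ by $O(w)$, with derivatives $O(1)$, from those defined by the product connection. The connection $A_t$ differs by $O(1)$ from the one with vertical part $s(x)$ and trivial horizontal part. So up to errors $O(|\ua|+w|\nabla\ua|)$, the $0$-form part of $L_t\ua$ and the restriction of its $1$-form part to the fibres are
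\begin{equation}\label{eq:local}
t^{-2}d_{s(x)}^*a_V-\sum_i\partial_{e_i}a_i
\qquad\text{and}\qquad
\delta_s^*(\xi,a_1,a_2,a_3)+\sum_iI_i\partial_{e_i}a_V .
\end{equation}

To prove \eqref{eq:c3}, let $\kappa_k$ be a local orthonormal frame of $\cH$. Then $\pi_t\ua=\sum f_k\kappa_k$ with $f_k=\int_{P_x}\chi^+\langle a_V,\kappa_k\rangle$. We have $\delta_s\kappa_k=0$, and the fibre derivative of $\chi^+$ has $g^P_1$-norm $O(t)$. So integration by parts gives $\Pi(\chi^+\delta_s^*(\xi,a_1,a_2,a_3))=O(\cJ\ua)$. Differentiating $f_k$ under the integral gives
\[
\Pi(\chi^+\partial_{e_i}a_V)=\sum_ke_i(f_k)\kappa_k+O(\cJ\ua).
\]
The projection $\Pi$ commutes with $I_i$, and $\cD\pi_t\ua=\sum_{i,k}e_i(f_k)I_i\kappa_k+O(\cJ\ua)$. Hence
\[
|\pi_tL_t\ua-\cD\pi_t\ua|\lesssim\cJ\bigl(|\ua|+w|\nabla\ua|\bigr),
\]
and \eqref{eq:c3} follows from Lemma \ref{lem:iotapi}.

Now take $\ua=\iota_tv$, and put $n=|v|+|\nabla v|$. By \eqref{eq:local} and \eqref{eq:iota}, the $0$-form part of $L_t\iota_tv$ is $O(t^{-1}\varrho^{-3+\gamma}n)$. By \eqref{eq:At},
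\[
d_{A_t}(\chi^+v)=\chi^+d_{A_s}v+O(\varrho^{-2+\gamma}n).
\]
The form $d_{A_s}v$ obeys the pointwise bounds for order $-4+\gamma$, with constant $O(n)$. Also $d_{A_s}v\wedge\Psi$ has type $(3,3)$, since $\delta_sv=0$. By \eqref{eq:wedge} and \eqref{eq:star}, the $1$-form part of $L_t\iota_tv$ is therefore
\begin{equation}\label{eq:Liota}
\chi^+{*_1}(d_{A_s}v\wedge\Psi)+O(\varrho^{-2+\gamma}n).
\end{equation}
In particular $|L_t\iota_tv|\lesssim t^{-1}\varrho^{-3+\gamma}n$. The $L^p_{-2}$-norm of this is $O(t^{1-3/p})\nm{v}$, which is \eqref{eq:c1}. Applying $\pi_t$ to the first term of \eqref{eq:Liota} gives $\cD v+O(t^{2-2\gamma}n)$, and $\cJ(\varrho^{-2+\gamma})\lesssim t$. This proves \eqref{eq:c2}.
\end{proof}

\subsubsection{Estimate Modulo the Fueter Part}

\begin{proposition}\label{prop:blowup}
We have $\nm{\ua}_{W^{1,p}_{-1}}\lesssim\nm{L'_t\ua}_{L^p_{-2}}+\nm{\pi_t\ua}_{L^\infty(L)}$.
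\end{proposition}

\begin{proof}
Interior estimates on the balls $B_x$, together with \eqref{eq:K}, give
\[
\nm{\ua}_{W^{1,p}_{-1}}\lesssim\nm{L'_t\ua}_{L^p_{-2}}+\nm{\ua}_{L^\infty_{-1}}.
\]
So if the claim fails, there are $t_n\to0$, $z_n\to z$ and $\ua_n$ such that $\nm{\ua_n}_{L^\infty_{-1}}=1$, while both terms on the right of the claim tend to zero. Let $x_n$ be a point where the supremum is attained, and put $w_n=w(x_n)$.

Rescale the metric by $w_n^{-2}$, and multiply $\xi_n$ by $w_n$, so that the operator keeps its form. Then normalise so that $|\ua_n(x_n)|=1$. Now $|\ua_n|\le(w/w_n)^{-1-\delta}$, and the $\ua_n$ are locally bounded in $W^{1,p}$. A subsequence converges weakly in $W^{1,p}_{\mathrm{loc}}$ and locally uniformly to some $\ua_\infty\ne0$ on the smooth part of the limit space. There are three cases.

\textbf{Case 1: $w_n$ is bounded below.} The limit lives on $Y\setminus L$, and $|\ua_\infty|\le cr^{-1-\delta}$, where $r$ is the distance to $L$. By dominated convergence, $(L_\theta+K')\ua_\infty=0$ away from $L$. Cutting off a test section at $r=\epsilon$ produces an error $O(\epsilon^{2-\delta})$, so the equation holds weakly on $Y$. Thus $\ua_\infty$ is smooth, and it vanishes by Definition \ref{def:data}(ii).

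In the other two cases $w_n\to0$. By \eqref{eq:K}, the rescaled term containing $K'$ is $O(w_n^{2+\delta})$ and disappears in the limit.

\textbf{Case 2: $w_n\to0$ and $w_n/t_n\to\infty$.} We have $w|A_t-A_\infty|\lesssim\varrho^{-2+\gamma}+w^2$, so the limit connection is flat. On the double cover $\R^3\times(\R^4\setminus0)$ we get a solution of the flat equation with $|\ua_\infty|\le r^{-1-\delta}$. As in Case 1 it extends to $\R^7$, where its components are harmonic. The means of $r^{-1-\delta}$ over large balls tend to zero, so $\ua_\infty=0$.

\textbf{Case 3: $w_n/t_n$ is bounded.} We may assume that the base points $y_n\in L$ of $x_n$ converge to some $y$, and we may rescale by $t_n$ instead of $w_n$. The limit solves $L_{s(y)}\ua_\infty=0$ on $\R^3\times P_y$. By Corollary \ref{cor:liouville}, it is the pullback of some $\kappa\in\cH_{s(y)}$. The function $\varrho^{-1-\delta}\varrho^{-3+\gamma}$ is integrable on $P_y$. So dominated convergence gives $\kappa=\lim(\pi_{t_n}\ua_n)(y_n)=0$.

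Each case contradicts $\ua_\infty\neq0$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:linear}}

\begin{proof}
Let $f=L''_t\ua$, $v=\pi_t\ua$ and $\eta=\eta_t\ua$, so that
\begin{equation}\label{eq:split}
f=L'_t\eta+L'_t\iota_tv+\iota_tK''v .
\end{equation}
By Lemma \ref{lem:iotapi}, $\nm{\pi_t\eta}\lesssim t\nm{v}$. By \eqref{eq:iota}, $\nm{\iota_tK''v}_{L^p_{-2}}\lesssim t\nm{v}$. So Proposition \ref{prop:blowup} and \eqref{eq:c1} give
\[
\nm{\eta}_{W^{1,p}_{-1}}\lesssim\nm{f}_{L^p_{-2}}+t^{5/8}\nm{v}.
\]
Now apply $\pi_t$ to \eqref{eq:split}. Using \eqref{eq:c2}, then \eqref{eq:c3} for $\eta$, and the invertibility of $\cD+K''$, we get
\[
\nm{v}\lesssim\nm{(\cD+K'')v}_{L^p}\lesssim\nm{\pi_tf}_{L^p}+\nm{\eta}_{W^{1,p}_{-1}}+t\nm{v}.
\]
For small $t$ the two inequalities give $\nm{v}\lesssim\nm{\pi_tf}_{L^p}+\nm{f}_{L^p_{-2}}$, and then $\nm{\ua}_\fX\lesssim\nm{f}_\fY$. So $L''_t$ is injective. It has index zero, being a finite-rank perturbation of $L_t$.
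\end{proof}

\subsection{Quadratic Estimate}

The non-linear part of \eqref{eq:monopole} comes from the bilinear map
\[
Q_t(\ua,\ua')=\bigl(0,\ \tfrac12{*}([a\wedge a']\wedge\tpsi)+[a,\xi']\bigr).
\]

\begin{proposition}\label{prop:quadratic}
We have $\nm{Q_t(\ua,\ua')}_\fY\lesssim t^{-1/2}\nm{\ua}_\fX\nm{\ua'}_\fX$.
\end{proposition}

\begin{proof}
We have $\nm{Q_t(\ua,\ua')}_{L^p_{-2}}\lesssim\nm{\ua}_{L^\infty_{-1}}\nm{\ua'}_{L^\infty_{-1}}$. This bounds the second summand of the $\fY$-norm. For the first summand, write $\ua=\iota_tv+\eta_t\ua$, and likewise for $\ua'$. As $\nm{\eta_t\ua}_{L^\infty_{-1}}\lesssim t^{1/2}\nm{\ua}_\fX$, the terms containing $\eta_t\ua$ or $\eta_t\ua'$ are bounded as claimed by \eqref{eq:XY}.

It remains to consider $\pi_tQ_t(\iota_tv,\iota_tv')$. The form $[v\wedge v']\wedge\psi^P_t$ has type $(4,2)$. Its $g^P_t$-dual is therefore horizontal and restricts to zero on the fibres. Both $\tpsi-\psi^P_t$ and $g^N_t-g^P_t$ are $O(w)$. Hence
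\[
|\pi_tQ_t(\iota_tv,\iota_tv')|\lesssim\cJ\bigl(wt^{-2}\varrho^{-6+2\gamma}\bigr)|v||v'|\lesssim|v||v'|.\qedhere
\]
\end{proof}

\subsection{Deforming to Genuine Solutions}

\begin{theorem}\label{thm:reduction}
For any gluing data and small $t$, there are a continuous section $\fo_t$ of $W\to Z$ and smooth forms $a_{t,z}$ with
\[
\sup_Z|\fo_t-\fo|+\sup_{z\in Z}\nm{a_{t,z}}_{W^{1,p}_{-1}}\lesssim t^{5/9-2\delta},
\]
such that $A_{t,z}+a_{t,z}$ is a $G_2$-instanton on $(N_t,\tphi)$ whenever $\fo_t(z)=0$.
\end{theorem}

\begin{proof}
We solve the equation
\begin{equation}\label{eq:full}
\bigl(d_{A_t}^*a,\ *(F_{A_t+a}\wedge\tpsi)+d_{A_t+a}\xi\bigr)
=\chi^-(\fo'-K'\chi^-\ua)+\iota_t(\fo''-K''\pi_t\ua).
\end{equation}
It can be written as
\[
L''_t\ua+S_t\ua+Q_t(\ua,\ua)+(0,e_t)=0,\qquad S_t\ua=\bigl(0,*(d_{A_t}a\wedge(\tpsi-\psi^N_t))\bigr).
\]
By \eqref{eq:XY}, Theorem \ref{thm:estimate} and Proposition \ref{prop:error},
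\[
\nm{S_t\ua}_\fY\lesssim t^{5/9-\delta}\nm{\ua}_\fX,\qquad \nm{e_t}_\fY\lesssim t^{5/9-2\delta}=o(t^{1/2}).
\]
By Propositions \ref{prop:linear} and \ref{prop:quadratic}, there is $c_1>0$ such that
\[
\ua\mapsto-(L''_t)^{-1}\bigl(S_t\ua+Q_t(\ua,\ua)+(0,e_t)\bigr)
\]
is a contraction of the ball $\nm{\ua}_\fX\le c_1t^{1/2}$, with constant $\frac12$. Its fixed point satisfies $\nm{\ua}_\fX\lesssim\nm{e_t}_\fY$, and it is smooth by elliptic regularity. The linearisation of \eqref{eq:full} at $\ua$ is invertible. So by the implicit function theorem and uniqueness, $\ua$ depends continuously on $z$.

Let $\fo_t$ consist of the $1$-form part of $\fo'-K'\chi^-\ua$ and of $\fo''-K''\pi_t\ua$. Then $|\fo_t-\fo|\lesssim\nm{\ua}_\fX$. Where $\fo_t$ vanishes, the $1$-form part of \eqref{eq:full} is \eqref{eq:monopole}, so $A_t+a$ is a $G_2$-instanton.
\end{proof}

\begin{corollary}\label{cor:euler}
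In each of the following cases there is, for every small $t$, a point $z\in Z$ such that $A_{t,z}+a_{t,z}$ is a $G_2$-instanton.
\begin{enumerate}[label=(\alph*)]
\item The data are as in Example \ref{ex:data}(a), and the bundle with fibres $H^1_{\theta_z}\oplus\ker\cD_z$ has no nowhere vanishing section. This holds if $Z$ is closed with non-zero Euler characteristic and the bundle is isomorphic to $TZ$.
\item The data are as in Example \ref{ex:data}(b), and $s$ is isolated with non-zero local degree.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), every continuous section of $W$ has a zero. In case (b), shrink $Z$ so that $0$ is the only zero of $\fo$. For small $t$, the maps $\fo_t$ and $\fo$ then have the same degree on $\partial Z$.
\end{proof}

Automorphisms of $\theta$ move $s$, and we now show that the resulting deformations cause no obstruction. In the radial gauge, any $\zeta\in H^0_\theta$ is pulled back from $L$, and it satisfies $d_{A_\infty}\zeta=0$ and $[b,\zeta]=0$. By \ref{A1}, there is a unique fibrewise harmonic section $\hat\zeta$ of $\Ad E_s$ with $\hat\zeta-\zeta=\cO(\varrho^{-2+\gamma})$. Its fibre derivative is a section $\zeta\cdot s$ of $\cH$, the infinitesimal change of framing. We call $s$ \emph{infinitesimally rigid up to automorphisms of $\theta$} if $\ker\cD\subset H^0_\theta\cdot s$. This holds in particular if $s$ is \emph{infinitesimally rigid}, that is, if $\ker\cD=0$.

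\begin{theorem}\label{thm:main}
Let $\theta$ be an infinitesimally rigid $G_2$-instanton on $Y$, and let $s$ be a Fueter section that is infinitesimally rigid up to automorphisms of $\theta$. For small $t$ there is a smooth $G_2$-instanton $A_t+a_t$ on $(N_t,\tphi)$ with
\[
\nm{a_t}_{L^\infty_{-1}}\lesssim\nm{a_t}_{W^{1,p}_{-1}}\lesssim t^{5/9-2\delta}.
\]
If $s$ is pointwise rigid, the bound improves to $t^{14/9-2\delta}$. If $\theta$ is irreducible, then $A_t+a_t$ is irreducible and infinitesimally rigid.
\end{theorem}

\begin{proof}
Use Example \ref{ex:data}(a) with $Z$ a point. If $\ker\cD=0$, then $W=0$ and Theorem \ref{thm:reduction} gives the instanton. If moreover $\cH=0$, then $\pi_t=0$, and the bound $\nm{\ua}_\fX\lesssim\nm{e_t}_\fY$ reads $\nm{\ua}_{W^{1,p}_{-1}}\lesssim\nm{e_t}_{L^p_{-2}}$. This gives the improved exponent.

In general, for $\zeta\in H^0_\theta$ put $\zeta_t=\chi^+\hat\zeta+(1-\chi^+)\zeta$. Then
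\begin{equation}\label{eq:zeta}
d_{A_t}\zeta_t=\chi^+(\zeta\cdot s)+O(\varrho^{-2+\gamma}|\zeta|).
\end{equation}
Indeed, where $\chi^+=1$ the error consists of the horizontal part of $d_{A_s}\hat\zeta$ and of $\chi^-[b,\hat\zeta-\zeta]$. Where $t\check r\ge R/2$, the differences $A_t-\theta$ and $\zeta_t-\zeta$ are $O(\varrho^{-2+\gamma})$ in $C^1$, and $\zeta\cdot s$ is of the same size.

Choose $\zeta$ as a fixed linear function of $K''\pi_t\ua$ with $\zeta\cdot s=K''\pi_t\ua$. In \eqref{eq:full}, replace $\iota_tK''\pi_t\ua$ by $(0,d_{A_t+a}\zeta_t)$. By \eqref{eq:zeta} and \eqref{eq:XY}, this adds an operator of norm $O(t^{1-\gamma-\delta})$ to $S_t$. It also adds the bilinear term $[a,\zeta_t]$ to $Q_t$, which obeys Proposition \ref{prop:quadratic} by the last inequality in \eqref{eq:XY}. So the contraction argument applies as before. The $1$-form part of the new equation is
\[
*(F_{A_t+a}\wedge\tpsi)+d_{A_t+a}(\xi+\zeta_t)=0,
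\]
and hence $A=A_t+a$ is a $G_2$-instanton.

Finally, let $\theta$ be irreducible. Then $K'=0$ and $K''=0$, and the invertible linearisation of \eqref{eq:full} is
\[
(\xi',a')\mapsto\bigl(d_{A_t}^*a',\ *(d_Aa'\wedge\tpsi)+d_A\xi'+[a',\xi]\bigr).
\]
Its injectivity gives $H^0_A=0$, and so $\xi=0$. Then $H^1_A$, defined with the torsion-free metric, is dual to the quotient of the $6$-forms $d_A$-closed on $N_t$ by those of the form $d_Aa'\wedge\tpsi$. By surjectivity, any $d_A$-closed $6$-form equals $d_Aa'\wedge\tpsi+*d_A\xi'$, and closedness forces $d_A\xi'=0$. So $H^1_A=0$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $G=\SO(3)$ and $\lambda$ is parallel, so the Fueter operator is \eqref{eq:fueter}. Over a component of $L$ where the isotropy group acts trivially on $E_0$, the flat connection on the fibres defines the \emph{trivial section}. It is pointwise rigid.

\subsection{Fueter Sections from Line Subbundles}

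Consider a component $S^1\times C$ of $L$, where $C$ is a Riemann surface and $\lambda=dx_1$ is the unit $1$-form of the circle. Assume that the geometry near this component is a product with $S^1$, and that the isotropy group acts trivially on $E_0$. Assume also that $\theta|_{S^1\times C}$ is induced by the Chern connection of a Hermitian holomorphic bundle $V\to C$ of rank two. It is well known that on such products the Fueter equation reduces to a Cauchy--Riemann equation; see \cite{Red} for a recent treatment.

\begin{proposition}\label{prop:subbundle}
Every holomorphic line subbundle $\ell\subset V$ defines a Fueter section $s_\ell$ with $\operatorname{rank}\cH=4$. With $\cT=\operatorname{Hom}(\ell,V/\ell)$ we have
\[
\ker\cD\cong H^0(C,\cT)\oplus H^1(C,\cT),\qquad \Ad E_{s_\ell}\cong\R\oplus(\cT\otimes\cR^{\pm2}).
\]
The summand $H^0(C,\cT)$ corresponds to the infinitesimal deformations of $\ell$.
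\end{proposition}

\begin{proof}
Let $M$ be the four-dimensional framed moduli space containing $\R\oplus\cR^2$. Changing the framing of this instanton sweeps out a sphere $\mathcal S=\SO(3)/\SO(2)\subset M$. The group $\U(2)$ acts on $X$ and on $M$. It fixes $\mathcal S$ pointwise, because a framed abelian instanton on $X$ is determined by its degree.

The central element $i\in\U(2)$ acts on $M$ as an isometric involution $j$. It commutes with $I_1$ and anticommutes with $I_2$ and $I_3$. So along $\mathcal S$ its eigenspaces are $I_1$-invariant planes that are exchanged by $I_2$, and the $+1$-eigenspace is $T\mathcal S$. Thus $I_1$ restricts to an invariant complex structure on $\mathcal S$.

For sections that are independent of $x_1$, equation \eqref{eq:fueter} becomes $I_2\nabla_{e_2}s+I_3\nabla_{e_3}s=0$. This is the Cauchy--Riemann equation for $I_1$ or for $-I_1$. There are two equivariant identifications $\mathcal S\cong\CP^1$, and they induce opposite complex structures. For one of them, the $x_1$-independent Fueter sections with values in $\mathcal S$ are exactly the holomorphic sections of $\mathbb P(V)$. This defines $s_\ell$ and gives the formula for $\Ad E_{s_\ell}$.

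The involution $j$ splits $\cH$ as $\cT\oplus\cT^\perp$. We have $\cD=I_1\partial_1+\cD_C$, where $\cD_C$ is self-adjoint and anticommutes with $j$. On $\cT$ it is $\bar\partial$ followed by an $I_1$-antilinear isomorphism $\Lambda^{0,1}\otimes\cT\to\cT^\perp$. On $\cT^\perp$ it is the adjoint of this map. So $\cD_C$ anticommutes with $I_1$, and $\cD^2=-\partial_1^2+\cD_C^2$. Hence $\ker\cD\cong\ker\bar\partial\oplus\operatorname{coker}\bar\partial$.
\end{proof}

\subsection{Examples on a Resolution of $(T^3\times\mathrm{K3})/\Z_2^2$}

We modify the example of \cite[Section 7.3]{JK} and \cite[Section 5.2]{Pla} by using a reducible branch curve.

\subsubsection{The Manifold}

Let
\[
f=(z_0^2+z_1^2)(z_0^2+2z_1^2+z_2^2)(z_0^2-z_1^2-z_2^2).
\]
The curve $f=0$ in $\CP^2$ consists of two lines and two smooth conics, which meet transversally in $13$ distinct points. The minimal resolution $S$ of the double cover $y^2=f$ is a K3 surface, with a map $q\colon S\to\CP^2$. The involution $\alpha\colon y\mapsto-y$ fixes four disjoint rational curves, which $q$ maps isomorphically onto the lines and conics.

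Complex conjugation defines an involution $\beta$ of $S$ that commutes with $\alpha$. The only real node is $[0:0:1]$. There $y^2-f$ has positive definite Hessian, so the exceptional curve has no real points. Hence the fixed set $\Sigma$ of $\beta$ is the double of the disc $\{z_0^2\ge z_1^2+z_2^2\}$, which is a $2$-sphere.

Let $H$ be the pullback of the hyperplane class, and let $E$ be the sum of the exceptional curves. Choose $\epsilon>0$ such that $H-3\epsilon E$ is ample, and give $S$ the Ricci-flat metric in the class $H-\epsilon E$. For a suitable hyperk\"ahler triple, $\alpha$ acts by the signs $(+,-,-)$ and $\beta$ by $(-,+,-)$. Let them act on $T^3=\R^3/\Z^3$ by
\[
\alpha(x)=(x_1,-x_2,-x_3),\qquad \beta(x)=(-x_1,x_2,\tfrac12-x_3).
\]
Then $Y=(T^3\times S)/\langle\alpha,\beta\rangle$ is a $G_2$-orbifold. The element $\alpha\beta$ acts freely. Each generator fixes four circles in $T^3$, and the other generator permutes these freely. So $L$ consists of four copies of $S^1\times(\text{line})$, four copies of $S^1\times(\text{conic})$, and two copies of $S^1\times\Sigma$. We take $\lambda$ to be the unit $1$-form of the circle factors.

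The orbifold fundamental group of $Y$ is generated by $\alpha$, $\beta$ and the translations $\tau_1,\tau_2,\tau_3$. It is also generated by $\alpha,\tau_2\alpha,\tau_3\alpha,\beta,\tau_1\beta$, which all have fixed points on $\R^3\times S$. So the space $Y$ is simply connected, and $\tphi$ has holonomy $G_2$ by \cite[Theorem 1.1]{JK}.

\subsubsection{A Connection on the Orbifold}

Let $V=q^*(T\CP^2(-1))$, so that $c_1(V)=H$ and $c_2(V)=H^2=2$.

\begin{lemma}
The bundle $V$ is stable with respect to $H-\epsilon E$, and $H^1(\operatorname{End}_0V)=0$.
\end{lemma}

\begin{proof}
By the Euler sequence, $V$ is globally generated and $H^0(V^*)=0$. So the double dual $\mathcal Q$ of a torsion-free quotient of rank one is a non-trivial line bundle, generated by sections away from finitely many points. A general divisor of $\mathcal Q$ therefore has a moving component. As $S$ is not covered by rational curves, $q$ neither contracts this component nor maps it birationally to a line. Hence $\mathcal Q\cdot H\ge2$, and
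\[
\mathcal Q\cdot(H-\epsilon E)\ge\tfrac23\,\mathcal Q\cdot H>1=\tfrac12\,c_1(V)\cdot(H-\epsilon E).
\]
So $V$ is stable, and $H^0$ and $H^2$ of $\operatorname{End}_0V$ vanish. By Riemann--Roch, the Euler characteristic of $\operatorname{End}_0V$ is $6+c_1^2-4c_2=0$.
\end{proof}

By \cite{Don}, $V$ has a Hermite--Einstein metric, unique up to scale. It induces an irreducible, infinitesimally rigid ASD connection on $\mathfrak{su}(V)$. The maps $\alpha$ and $\beta$ have natural commuting lifts to $V$, the first linear and the second antilinear. By uniqueness they preserve this connection. Its pullback to $T^3\times S$ thus descends to a $G_2$-instanton $\theta$ on $Y$.

The formula for $L_\theta^2$ used in Lemma \ref{lem:product} shows that elements of $\ker L_\theta$ are constant along $T^3$. Hence $\ker L_\theta=0$. The lift of $\alpha$ acts trivially over the fixed set of $\alpha$. Over $\Sigma$, the lift of $\beta$ acts on $\mathfrak{su}(V)$ with eigenvalues $(1,-1,-1)$.

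\subsubsection{The Resulting Instantons}

\begin{corollary}\label{cor:example}
For small $t$, the manifold $(N_t,\tphi)$ carries irreducible $G_2$-instantons on $256$ pairwise non-isomorphic $\SO(3)$-bundles. Of these, $255$ come from Fueter sections that are not pointwise rigid, and $15$ of those sections are infinitesimally rigid.
\end{corollary}

\begin{proof}
Over $S^1\times\Sigma$, the $(-1)$-eigenbundle of $\beta$ is orientable, because $\Sigma$ is simply connected. We view it as a complex line bundle and tensor it with $\cR$. By \ref{A4}, this gives a pointwise rigid section.

Over a line, $V\cong\cO(1)\oplus\cO$. The subbundle $\ell=\cO(1)$ has $\cT=\cO(-1)$, so $s_\ell$ is infinitesimally rigid by Proposition \ref{prop:subbundle}.

Over a conic, $V$ has degree $2$, is globally generated, and has $H^0(V^*)=0$. So $V\cong\cO(1)\oplus\cO(1)$. Its subbundles of degree one form a $\CP^1$. For each of them $\cT=\cO$, so $\ker\cD$ is the tangent space of this $\CP^1$.

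Choose any subset of the eight components fixed by $\alpha$. Use the sections $s_\ell$ over the chosen components and the trivial section over the other ones. If the subset contains $k$ conics, Corollary \ref{cor:euler}(a) applies with $Z=(\CP^1)^k$, which has Euler characteristic $2^k$. The $15$ non-empty subsets with $k=0$ give infinitesimally rigid sections. The resulting instantons converge to $\theta$ locally uniformly away from $L$, so they are irreducible for small $t$.

To distinguish the bundles, consider one of the eight components $S^1\times C$. Let $D\cong\mathbb P(\cO\oplus\cO(-2))$ be the exceptional surface over $\{\mathrm{pt}\}\times C$. Its normal bundle in $P|_C$ is the canonical bundle $K_D$. As $\cR^2$ is trivial at infinity and has degree $2$ on the exceptional spheres, $c_1(\cR^2)|_D=-K_D$. If the component was chosen, then
\[
p_1(E_t)[D]=(c_1(\cT)\pm K_D)^2=8\mp4\deg\cT\ne0 .
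\]
Otherwise $E_t|_D$ is pulled back from $C$, and $p_1(E_t)[D]=0$. So $p_1(E_t)$ determines the subset.
\end{proof}

\subsection{Fueter Sections That Cannot Be Glued}

Let $Y=T^3\times(T^4/\{\pm1\})$, where $T^n=\R^n/\Z^n$, with the flat structure \eqref{eq:product}. Its singular set has components $L_0,\dots,L_{15}$. Take $\lambda=dx_1+dx_2$ on $L_1$, and $\lambda=dx_1$ on all other components.

Let $\theta$ be the flat $\SO(3)$-connection with holonomies $\operatorname{diag}(1,-1,-1)$ and $\operatorname{diag}(-1,1,-1)$ along $x_2$ and $x_3$, pulled back from the torus $C$ with these coordinates. Its adjoint bundle is a sum of three non-trivial flat line bundles. So $\ker L_\theta=0$, and $\theta$ is irreducible and infinitesimally rigid.

Over $C$ the flat bundle is irreducible with $w_2\neq0$, so it comes from a stable bundle $V$ of degree one. For each $\ell\in\operatorname{Pic}^0(C)$, the bundle $V\otimes\ell^{-1}$ has exactly one section up to scale. By stability this section vanishes nowhere. So $\ell$ is a subbundle of $V$, with $\deg\cT=1$. We have $H^1(\cT)=0$, and the sequence $0\to\cO\to V\otimes\ell^{-1}\to\cT\to0$ identifies $H^0(\cT)$ with $H^1(\cO)=T_\ell\operatorname{Pic}^0(C)$.

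Use $s_\ell$ over $L_0=S^1\times C$ and the trivial section elsewhere. By Proposition \ref{prop:subbundle}, this is a family of Fueter sections over $Z=\operatorname{Pic}^0(C)\cong T^2$ with $\ker\cD=TZ$.

\begin{theorem}\label{thm:counter}
For these data and every small $t$, the bundle $E_t$ carries no $G_2$-instanton with respect to $\tphi$.
\end{theorem}

\begin{proof}
\textbf{Cohomology classes.} The manifold $N_t$ is diffeomorphic to $T^3\times K$, where $K$ is the Kummer surface. The space $H^2(K;\R)$ is the orthogonal sum of $H^2(T^4;\R)$ and the lines spanned by the exceptional spheres $E_0,\dots,E_{15}$, which have square $-2$. We have
\[
[\tphi]=[\varphi^N_t]=dx_{123}-\sum_jdx_j\wedge\kappa_j,\qquad \kappa_j\in H^2(K;\R).
\]
Evaluating on tori away from $L$ shows that the $H^2(T^4)$-component of $\kappa_j$ is the flat class $[\omega_j]$. Evaluating on products of a circle and a sphere, with Theorem \ref{thm:JK}(i), gives $\kappa_j\cdot E_l=\pi t^2\lambda|_{L_l}(\partial_j)$. Hence
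\begin{equation}\label{eq:kappa}
\kappa_j\cdot E_0=\pi t^2\delta_{j1},\qquad \kappa_1\cdot\kappa_2=-\tfrac12\pi^2t^4 .
\end{equation}
The bundle $E_t$ is flat away from $L_0$, and near $L_0$ it is described by Proposition \ref{prop:subbundle}. So $p_1(E_t)$ takes the value $\pm4$ on $C\times E_0$. It vanishes on all other products of a coordinate $2$-torus in $T^3$ with an exceptional sphere or with a torus away from $L$. Therefore
\[
p_1(E_t)=n\,[\mathrm{pt}_K]+m\,dx_{23}\wedge E_0,\qquad m\ne0 .
\]

\textbf{Parallel vector fields.} The harmonic representatives of the classes $dx_i$ for the metric of $\tphi$ are parallel. Let $v_1,v_2,v_3$ be the dual parallel vector fields, and let $g_{ij}$ be their inner products. Contraction with $v_j$ induces a derivation of $H^*(N_t;\R)$, as cohomology can be computed with invariant forms. For $\kappa\in H^2(K;\R)$ we have $0=v_j\ip\kappa^3=3\kappa^2\wedge(v_j\ip\kappa)$. So $v_j\ip\kappa=0$ whenever $\kappa^2\neq0$, and hence always. Thus $v_j$ acts on cohomology as contraction with $\partial_j$.

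Integrating the first identity in \eqref{eq:linalg} now gives $6g_{ij}\operatorname{Vol}(N_t)=3\,\kappa_i\cdot\kappa_j$. By \eqref{eq:kappa},
\begin{equation}\label{eq:g12}
g_{12}\ne0 .
\end{equation}

\textbf{The obstruction.} Suppose that $F\wedge\tpsi=0$ for a connection on $E_t$. Contracting the vanishing $8$-form $\langle F\wedge F\rangle\wedge\tpsi$ with a vector $v$ gives $\langle F\wedge F\rangle\wedge(v\ip\tpsi)=0$. By the second statement in \eqref{eq:linalg}, the matrix
\[
T_{kj}=\int_{N_t}p_1(E_t)\wedge v_k^\flat\wedge(v_j\ip\tphi)
\]
is then symmetric. But $[v_k^\flat]=\sum_ig_{ki}\,dx_i$, so \eqref{eq:kappa} gives
\[
T_{kj}=n\,g_{kj}-m\pi t^2g_{k1}\delta_{j1}.
\]
Symmetry forces $g_{12}=0$, which contradicts \eqref{eq:g12}.
\end{proof}

\end{document}
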